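\documentclass[12pt]{amsart}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{amsmath,amssymb,times}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\St}{{\rm St}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\ind}{{\rm ind}}
\newcommand{\diag}{{\rm diag}}

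\begin{document}

\title[Branching laws: a short proof]
{Branching laws for General Linear Groups:\\ a short proof in the non-tempered case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 22E50; Secondary 11F70}

\begin{abstract}
This paper gives a short proof of the branching law from $\GL_{n+1}$ to $\GL_n$, over a
non-archimedean local field, for all representations of Arthur type: a nonzero equivariant map
exists exactly when the two A-parameters form a {\bf relevant pair}. The law was proved by Gan,
Gross and Prasad under two restrictions on the parameters, and by Chan in general. Here one
implication comes from an integral over a compact group, and the other from a lemma about two
linked segments.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper takes up a restriction problem from the work \cite{GGP} of Gan, Gross and Prasad, which
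extended their branching conjectures to representations of Arthur type. Let $k$ be a
non-archimedean local field. Let $\pi_M$ and $\pi_N$ be the irreducible representations of
$\GL_{n+1}(k)$ and $\GL_n(k)$ attached to A-parameters $M_A$ and $N_A$. Conjecture 5.1 of
\cite{GGP} is the equivalence
\begin{equation}\label{E:law}
\Hom_{\GL_n(k)}(\pi_M,\pi_N)\neq 0 \iff (M_A,N_A) \text{ is a relevant pair.}
\end{equation}
Their branching theorem \cite[Theorem 5.2]{GGP} establishes it under two hypotheses. The first is
that no irreducible summand of either parameter is non-trivial on both the Deligne and the Arthur
$\SL_2(\C)$. The second is that neither parameter contains two distinct summands which are exchanged by
swapping these two groups. The hypotheses allow the pieces of the Bernstein--Zelevinsky filtration
to be told apart by cuspidal support.
\vskip 5pt

Both hypotheses have since been removed. Gurevich \cite{Gu} proved that relevance is necessary, by
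passing through affine Hecke algebras to a theorem of Hernandez on quantum affine algebras. Chan
\cite{Ch1} proved both implications. His proof is an induction which moves between several
restriction models. It uses the vanishing of certain Ext groups, and a theorem that the product with
a Speh representation is a fully faithful functor on a suitable category. Chan later treated all
irreducible representations \cite{Ch2}, and Pattanayak \cite{Pa} worked out the unitary case of
that criterion. Boisseau \cite{Bo} obtained the sufficiency of relevance in characteristic zero from
residues of zeta integrals, using either a global argument or asymptotic formulas for Whittaker
functions. With the work of Chen and Chen \cite{CC}, this also settles the archimedean case,
which is not considered here.
\vskip 5pt

Our purpose is to prove (\ref{E:law}), with no hypothesis on the parameters, directly from the
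classical facts listed in \S\ref{S:prelim}, all of which date from 1986 or earlier. The proof uses
no induction on the parameters, no auxiliary model, no Ext group and no Hecke algebra. In
\S\ref{S:relevant} we put relevance in two forms, one for each implication. In \S\ref{S:GL} we
deduce (\ref{E:law}) from the following two observations, which hold for arbitrary irreducible
representations.
\vskip 5pt

\begin{enumerate}
\item Write $\xi^\flat$ for the highest derivative of $\xi$, twisted by $\nu^{1/2}=|\det|^{1/2}$.
Whenever the ranks are $n+1$ and $n$, there is a nonzero $\GL_n(k)$-map
\[ \xi\times\eta^\flat\longrightarrow \xi^\flat\times\eta . \]
It is obtained in \S\ref{S:forms} by integrating a Rankin--Selberg form of smaller rank over
$\GL_n(\OO)$. Every relevant pair has this shape.
\vskip 5pt

\item If a Langlands multisegment contains both $\Delta$ and $\nu\Delta$, then $\Delta$ survives in
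the derivatives, in a sense made precise in Proposition \ref{P:der}. This is proved in
\S\ref{S:der} by a computation with these two segments alone. Relevance then follows by counting
segments.
\end{enumerate}
\vskip 5pt

Several ingredients have earlier sources. The description of relevance by highest derivatives
goes back to \cite{GGP} and is spelled out in \cite{Ch1}. Its description by inequalities is due to
Chen and Chen \cite{CC}. Restriction to a closed orbit, which underlies (1), is used in the
argument of M{\oe}glin reported in \cite[\S 8]{GGP}. The closest relative of our integral is
Boisseau's description of his global period by Petersson products and a smaller zeta integral on a
Levi subgroup \cite[\S 1.3.1]{Bo}. Filtering derivatives by standard modules and comparing extreme
constituents, as we do for (2), is found in \cite{Gu}, and in \cite[\S 2.5]{Ch1} for Zelevinsky
parameters. What is added here is observation (2), which takes the place of the structure theorems
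of Gurevich and Chan, and the direct local proof of (1).

\section{Notation and Preliminaries}\label{S:prelim}

The field $k$ may have any characteristic. It has ring of integers $\OO$, maximal ideal $\p$ and
Weil--Deligne group $WD(k)$. Put $G_n=\GL_n(k)$, with $G_0$ the trivial group, and $\nu=|\det|$. Let
$U_n\subset G_n$ be the upper unitriangular subgroup, and $\psi$ a non-degenerate character of it.
Representations are smooth and complex, and a constituent is an irreducible subquotient. Parabolic
subgroups are block upper triangular. Parabolic induction $\times$ and the Jacquet functors
$r_{a,b}$ are normalized.
\vskip 5pt

Let $\rho$ be an irreducible unitary cuspidal representation, and let $x,y$ be real numbers with
$y-x+1\in\Z_{\geq 0}$. The segment
\[ \Delta=[x,y]_\rho=\{\nu^x\rho,\ \nu^{x+1}\rho,\ \dots,\ \nu^y\rho\} \]
has {\em end} $y$, {\em centre} $c(\Delta)=(x+y)/2$ and cardinality $|\Delta|$. We write
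$\St(\Delta)$ for the associated essentially square-integrable representation, which is the trivial
representation of $G_0$ if $\Delta$ is empty. The {\em truncations} of $\Delta$ are the segments
$[x+i,y]_\rho$ with $0\leq i\leq|\Delta|$. Two segments are {\em linked} if their union is a segment
and neither contains the other.

A multisegment $\m$ is a finite formal sum of segments, in which empty segments are discarded. Let
$\m(\Delta)$ be the multiplicity of a non-empty segment $\Delta$ in $\m$, and put
\[ \|\m\|=\sum_\Delta \m(\Delta)\,|\Delta|^2 . \]
Twists, duals and truncations of $\m$ are formed segment by segment. The facts we shall quote are
the following.
\vskip 5pt

\noindent{\bf (A) Langlands classification} (\cite{Ze}, \cite{Ro}, \cite[Appendix]{Tad}). List the
segments of $\m$ as $\Delta_1,\dots,\Delta_r$ in such a way that no end exceeds an earlier end by a
positive integer. We call such an order {\em standard}. The module
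\[ \lambda(\m)=\St(\Delta_1)\times\cdots\times\St(\Delta_r) \]
does not depend on the standard order chosen. It has a unique irreducible quotient $L(\m)$, which
occurs in it with multiplicity one. The map $\m\mapsto L(\m)$ is a bijection onto the irreducible
representations of all the $G_n$, compatible with twists and duals.

Any other constituent of $\lambda(\m)$ is $L(\n)$, where $\n$ arises from $\m$ by replacing a linked
pair by its union and intersection, one or more times. In particular $\|\n\|>\|\m\|$. For a linked
pair one has, in the Grothendieck group,
\begin{equation}\label{E:two}
L(\Delta+\Delta')=\St(\Delta)\times\St(\Delta')-\St(\Delta\cup\Delta')\times\St(\Delta\cap\Delta').
\end{equation}

\noindent{\bf (B) Derivatives} (\cite[\S 4]{BZ}, \cite[8.1, 9.6]{Ze}). For a representation $\pi$ of
$G_n$, the derivative $\pi^{(j)}$ is the representation of $G_{n-j}$ on the
$(U_j,\psi)$-coinvariants of $r_{n-j,j}(\pi)$. It does not depend on $\psi$. Jacquet functors and
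derivatives are exact and preserve finite length. The Leibniz rule says that
$(\pi_1\times\pi_2)^{(j)}$ has a filtration with successive quotients
$\pi_1^{(i)}\times\pi_2^{(j-i)}$. The nonzero derivatives of $\St(\Delta)$ are the $\St(T)$, where
$T$ runs over the truncations of $\Delta$. One calls $\pi$ generic if $\pi^{(n)}\neq0$.

For irreducible $\pi$, let $\ell(\pi)$ be the largest $j$ with $\pi^{(j)}\neq 0$. Then
\[ \pi^\flat:=\nu^{1/2}\pi^{(\ell(\pi))} \]
is irreducible.
\vskip 5pt

\noindent{\bf (C) The Bernstein--Zelevinsky filtration} (\cite[3.5]{BZ}). The restriction to $G_n$
of a representation $\pi$ of $G_{n+1}$ has a filtration with successive quotients
\[ \nu^{1/2}\pi^{(j+1)}\times\ind_{U_j}^{G_j}\psi,\qquad 0\leq j\leq n . \]
Suppose that $\pi$ and $\sigma$ are irreducible and $\Hom_{G_n}(\pi,\sigma)\ne0$. Then one of these
quotients has a nonzero map to $\sigma$. Dually, $\sigma^\vee$ has a nonzero map to
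$(\nu^{1/2}\pi^{(j+1)})^\vee\times\Ind_{U_j}^{G_j}\psi^{-1}$. Frobenius reciprocity turns this into a
nonzero map $(\sigma^\vee)^{(j)}\to(\nu^{1/2}\pi^{(j+1)})^\vee$, so that
\begin{equation}\label{E:BZ}
\Hom_{G_{n-j}}\big(\pi^{(j+1)},\ \nu^{-1/2}((\sigma^\vee)^{(j)})^\vee\big)\neq0
\quad\text{for some } j .
\end{equation}

\noindent{\bf (D) Rankin--Selberg integrals} (\cite[Theorem 2.7]{JPSS}). A representation is of
{\em Whittaker type} if it has finite length and its space of Whittaker functionals has dimension
one. It need not be irreducible. Let $W$ and $W'$ be representations of Whittaker type of $G_{m+1}$
and $G_m$. Their Rankin--Selberg integrals span a nonzero fractional ideal of $\C[q_k^{\pm s}]$,
where $q_k=|\OO/\p|$. Dividing by a generator and evaluating at the central point gives a nonzero
$G_m$-invariant bilinear form on $W\otimes W'$. For $m=0$ the existence of such a form is trivial.
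\vskip 5pt

\noindent{\bf (E) Duality} (\cite{GK}). Let $\theta(g)=w\,{}^tg^{-1}w^{-1}$, where $w$ is the
antidiagonal permutation matrix. Then $\pi\circ\theta\cong\pi^\vee$ for every irreducible $\pi$.
\vskip 5pt

\noindent{\bf (F) Representations of Arthur type.} Let $[b]$ be the irreducible representation of
dimension $b$ of the Arthur $\SL_2(\C)$, with $[0]=0$. An A-parameter $M_A$ is a finite sum of terms
$\phi\otimes[b]$, where $\phi$ is an irreducible representation of $WD(k)$ which is bounded on the
Weil group. Each such $\phi$ is the L-parameter of $\St(\Delta_\phi)$ for a segment $\Delta_\phi$ of
centre $0$. The term $\phi\otimes[b]$ gives the Speh representation
\[ u(\phi,b)=L\big(\nu^{(b-1)/2}\Delta_\phi+\nu^{(b-3)/2}\Delta_\phi+\cdots
+\nu^{-(b-1)/2}\Delta_\phi\big). \]
The product $\pi_M$ of these representations, over the terms of $M_A$, is irreducible. It equals
$L(\m_M)$, where $\m_M$ is the sum of their multisegments (\cite{Be}, \cite{Tad}). Its dual is
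attached to $M_A^\vee$. Finally, $u(\phi,b)^\flat=u(\phi,b-1)$, by \cite[8.1]{Ze} and
\cite[Theorem A.10]{Tad}.

\section{Relevant Pair of A-Parameters}\label{S:relevant}

In this section, we recall the notion of relevance and put it in the two forms that will be needed.
Write
\[ M_A=\sum_{i\geq0}M_i\otimes[i+1]\quad\text{and}\quad N_A=\sum_{i\geq0}N_i\otimes[i+1], \]
with $M_i$ and $N_i$ representations of $WD(k)$. Following \cite[\S 3]{GGP}, the pair $(M_A,N_A)$ is
{\bf relevant} if there are decompositions $M_i=M_i^++M_i^-$ and $N_i=N_i^++N_i^-$ such that
\[ M_i^+=N_{i+1}^-\quad\text{and}\quad N_i^+=M_{i+1}^-\qquad\text{for all } i\geq0 . \]

For an A-parameter $X_A$, let $X_A^\flat$ be the result of replacing each $[b]$ by $[b-1]$. Taking
$X_A=\sum M_i^-\otimes[i+1]$ and $Y_A=\sum N_i^-\otimes[i+1]$, one sees that relevance means
precisely that
\begin{equation}\label{E:XY}
M_A=X_A+Y_A^\flat\quad\text{and}\quad N_A=X_A^\flat+Y_A
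\end{equation}
for some A-parameters $X_A$ and $Y_A$, possibly zero.
\vskip 5pt

For the second form, fix $\phi$. Let $a_i=a_i(\phi)$ be the multiplicity of $\phi$ in
$M_i+M_{i+2}+M_{i+4}+\cdots$, and define $b_i=b_i(\phi)$ in the same way from $N_A$. By (F),
\begin{equation}\label{E:mult}
\m_M(\nu^{\pm i/2}\Delta_\phi)=a_i\quad\text{and}\quad \m_N(\nu^{\pm i/2}\Delta_\phi)=b_i
\qquad (i\geq0).
\end{equation}
As $\phi$ varies, this accounts for all the segments of $\m_M$ and $\m_N$. The next lemma is one
half of a criterion in \cite{CC}.

\begin{lemma}\label{L:ineq}
If $a_{i+1}(\phi)\leq b_i(\phi)$ and $b_{i+1}(\phi)\leq a_i(\phi)$ for all $\phi$ and all $i\geq0$,
then $(M_A,N_A)$ is relevant.
\end{lemma}

\begin{proof}
Let $\phi\otimes[i+1]$ occur $x_i=a_i-b_{i+1}$ times in $X_A$, and $y_i=b_i-a_{i+1}$ times in $Y_A$.
Then $x_i+y_{i+1}=a_i-a_{i+2}$ and $x_{i+1}+y_i=b_i-b_{i+2}$. These are the multiplicities of $\phi$
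in $M_i$ and $N_i$, so (\ref{E:XY}) holds.
\end{proof}

\section{Branching Law for $\GL_n$}\label{S:GL}

We can now state the theorem. It contains \cite[Theorem 5.2]{GGP}, and in this generality it is due
to Chan \cite{Ch1}.

\begin{thm}\label{T:main}
Let $k$ be a non-archimedean local field, and let $M_A$ and $N_A$ be any A-parameters for
$\GL_{n+1}(k)$ and $\GL_n(k)$. Then $\Hom_{\GL_n(k)}(\pi_M,\pi_N)$ is nonzero if and only if
$(M_A,N_A)$ is relevant.
\end{thm}

The proof rests on two propositions. They are independent of each other, and are proved in
\S\ref{S:forms} and \S\ref{S:der} respectively.

\begin{prop}\label{P:forms}
Let $\xi$ and $\eta$ be irreducible representations with $\ell(\xi)=\ell(\eta)+1$, so that
$\xi\times\eta^\flat$ and $\xi^\flat\times\eta$ are representations of $G_{n+1}$ and $G_n$ for some
$n$. Then
\[ \Hom_{G_n}(\xi\times\eta^\flat,\ \xi^\flat\times\eta)\neq0 . \]
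\end{prop}

\begin{prop}\label{P:der}
Let $Q$ be a nonzero quotient of a derivative of $L(\m)$. Among the constituents of $Q$, let $L(\q)$
be one for which $\|\q\|$ is smallest. Then $\q$ is a truncation of $\m$, and
\[ \q(\Delta)\geq\min\{\m(\Delta),\,\m(\nu\Delta)\} \]
for every non-empty segment $\Delta$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{T:main}]
Suppose that $(M_A,N_A)$ is relevant, and write it as in (\ref{E:XY}). By (F) and the Leibniz rule,
the representation attached to $X_A^\flat$ is $\pi_X^\flat$, and likewise for $Y_A$. Hence
\[ \pi_M=\pi_X\times\pi_Y^\flat\quad\text{and}\quad\pi_N=\pi_X^\flat\times\pi_Y . \]
Comparing ranks gives $\ell(\pi_X)=\ell(\pi_Y)+1$. So $\Hom_{G_n}(\pi_M,\pi_N)\neq0$ by Proposition
\ref{P:forms}.
\vskip 5pt

For the converse, we first see what Proposition \ref{P:der} says when $\m$ comes from an
A-parameter. By (\ref{E:mult}) and the inequalities $a_i\geq a_{i+2}$, the minimum in the proposition
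is $\m(\nu\Delta)$ if $c(\Delta)\geq-\frac12$, and it is $\m(\Delta)$ if $c(\Delta)\leq-\frac12$. This
gives the first of the two bounds
\begin{align}
\q(\Delta)&\geq\m(\nu\Delta) &&\text{if } c(\Delta)\geq-\tfrac12, \label{E:lower}\\
\q(\Delta)&\leq\m(\Delta) &&\text{if } c(\Delta)\leq0. \label{E:upper}
\end{align}
For the second, let $\Delta=[x,y]_\rho$ and $\Delta_h=[x-h,y]_\rho$. Since $\q$ is a truncation of
$\m$,
\[ \sum_{h\geq0}\q(\Delta_h)\leq\sum_{h\geq0}\m(\Delta_h). \]
For $h\geq1$ we have $c(\Delta_h)\leq-\frac12$, and so $\q(\Delta_h)\geq\m(\Delta_h)$. The terms with
$h=0$ must therefore satisfy (\ref{E:upper}).
\vskip 5pt

Now suppose that $\Hom_{G_n}(\pi_M,\pi_N)\neq0$, and let $Q$ be the image of a nonzero map as in
(\ref{E:BZ}). Then $Q$ is a quotient of $\pi_M^{(j+1)}$, and $Q^*=\nu^{-1/2}Q^\vee$ is a quotient of
$(\pi_N^\vee)^{(j)}$. Choose a constituent $L(\q)$ of $Q$ with $\|\q\|$ smallest, and put
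$\q^*=\nu^{-1/2}\q^\vee$. Twists and duals preserve $\|\cdot\|$, so $L(\q^*)$ is a constituent of
$Q^*$ with $\|\q^*\|$ smallest. Thus (\ref{E:lower}) and (\ref{E:upper}) hold both for $(\q,\m_M)$ and
for $(\q^*,\m_N^\vee)$.

Fix $\phi$, and set
\[ \mu(t)=\q(\nu^t\Delta_\phi)=\q^*(\nu^{-t-1/2}\Delta_\phi^\vee). \]
For $i\geq0$, the map $t\mapsto-t-\frac12$ exchanges $\frac{i-1}{2}\geq-\frac12$ and
$-\frac i2\leq0$. Using (\ref{E:mult}), we obtain
\[ a_{i+1}\leq\mu\big(\tfrac{i-1}{2}\big)\leq b_i\qquad\text{and}\qquad
   b_{i+1}\leq\mu\big(-\tfrac i2\big)\leq a_i . \]
The first chain is (\ref{E:lower}) for $\q$ followed by (\ref{E:upper}) for $\q^*$. The second is
(\ref{E:lower}) for $\q^*$ followed by (\ref{E:upper}) for $\q$. By Lemma \ref{L:ineq}, the pair
$(M_A,N_A)$ is relevant.
\end{proof}

\section{Invariant Forms}\label{S:forms}

This section contains the proof of Proposition \ref{P:forms}. Put $m=\ell(\eta)$. Let
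$A=\xi^{(m+1)}$ and $B=\eta^{(m)}$ be the highest derivatives. They are irreducible representations
of $G_p$ and $G_q$, say, and $n=p+m+q$. We have to construct a nonzero $G_n$-invariant pairing between
\[ \Pi=\xi\times\eta^\flat=\xi\times\nu^{1/2}B\qquad\text{and}\qquad
   \Sigma=(\xi^\flat\times\eta)^\vee=\nu^{-1/2}A^\vee\times\eta^\vee . \]
We do this in three steps.
\vskip 5pt

\noindent{\bf Step 1.} We show that there are representations $W$ of $G_{m+1}$ and $W'$ of $G_m$,
both of Whittaker type, with equivariant surjections
\[ r_{p,m+1}(\xi)\twoheadrightarrow A\otimes W\qquad\text{and}\qquad
   r_{m,q}(\eta^\vee)\twoheadrightarrow W'\otimes B^\vee . \]

By Frobenius reciprocity, the projection of $r_{p,m+1}(\xi)$ onto its coinvariants $A$ gives a
nonzero map of $G_p\times G_{m+1}$-modules
\[ r_{p,m+1}(\xi)\longrightarrow A\otimes\Ind_{U_{m+1}}^{G_{m+1}}\psi . \]
Since $A$ is irreducible, the image is $A\otimes W$ for a nonzero subrepresentation $W$ of
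$\Ind\,\psi$. This $W$ has finite length, because the Jacquet module has. Evaluation at $1$ is a
nonzero Whittaker functional on $W$. On the other hand, taking $(U_{m+1},\psi)$-coinvariants gives a
surjection $A\to A\otimes W^{(m+1)}$. Hence $\dim W^{(m+1)}=1$, and $W$ is of Whittaker type.

The same argument gives a surjection $r_{q,m}(\eta)\to B\otimes W_1$ with $W_1$ of Whittaker type.
The automorphism $\theta$ preserves the unitriangular subgroups and exchanges the parabolic subgroups
of types $(q,m)$ and $(m,q)$. By (E), it turns this surjection into the second one required, with
$W'=W_1\circ\theta$.
\vskip 5pt

\noindent{\bf Step 2.} We define the pairing. Let $\alpha:\xi\to A\otimes W$ and
$\beta:\eta^\vee\to W'\otimes B^\vee$ be the surjective linear maps given by Step 1. By (D), there is a
nonzero $G_m$-invariant form on $W\otimes W'$. Together with the canonical pairings for $A$ and $B$,
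it gives a nonzero pairing $\langle\ ,\ \rangle$ between $A\otimes W\otimes B$ and
$A^\vee\otimes W'\otimes B^\vee$. Put
\[ \Lambda(v,v')=\big\langle(\alpha\otimes1)v,\ (1\otimes\beta)v'\big\rangle
\qquad\text{for } v\in\xi\otimes B,\ \ v'\in A^\vee\otimes\eta^\vee . \]
Since $\alpha$ and $\beta$ are surjective, $\Lambda\neq0$.

Conjugating by a permutation matrix, we may assume that $G_n\subset G_{n+1}$ is the subgroup which
fixes the $(p+m+1)$-th basis vector and preserves the span of the others. The parabolic subgroup
$P\subset G_{n+1}$ of type $(p,m+1,q)$ then meets $G_n$ in the parabolic subgroup $P'$ of type
$(p,m,q)$. On an element $\diag(g_1,g_2,g_3)$ of $P'$, the modulus characters satisfy
\begin{equation}\label{E:modulus}
\delta_P^{1/2}=|\det g_1|^{1/2}\,|\det g_3|^{-1/2}\,\delta_{P'}^{1/2}.
\end{equation}

Regard $f\in\Pi$ as a function on $G_{n+1}$ with values in $\xi\otimes B$, and $f'\in\Sigma$ as a
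function on $G_n$ with values in $A^\vee\otimes\eta^\vee$. The function $(\alpha\otimes1)\circ f$
belongs to $A\times W\times\nu^{1/2}B$. By (\ref{E:modulus}), its restriction to $G_n$ belongs to
\[ \nu^{1/2}A\times W|_{G_m}\times B . \]
The function $(1\otimes\beta)\circ f'$ belongs to $\nu^{-1/2}A^\vee\times W'\times B^\vee$. It follows
that $F(g)=\Lambda(f(g),f'(g))$ satisfies $F(hg)=\delta_{P'}(h)F(g)$ for $h\in P'$ and $g\in G_n$. On
such functions, integration over $\GL_n(\OO)$ is invariant under right translation by $G_n$. Therefore
\begin{equation}\label{E:period}
\mathcal P(f,f')=\int_{\GL_n(\OO)}\Lambda\big(f(g),f'(g)\big)\,dg
\end{equation}
is a $G_n$-invariant pairing between $\Pi$ and $\Sigma$.
\vskip 5pt

\noindent{\bf Step 3.} We check that $\mathcal P\neq0$. Choose $v$ and $v'$ with
$\Lambda(v,v')\neq0$. Let $P_1\subset G_{n+1}$ and $P_2\subset G_n$ be the parabolic subgroups of
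types $(p+m+1,q)$ and $(p,m+q)$, from which $\Pi$ and $\Sigma$ are induced. Let $K\subset G_{n+1}$ be
the principal congruence subgroup of level $\p^d$, and $K'=K\cap G_n$. For large $d$, there is a
$K$-fixed $f\in\Pi$ supported on $P_1K$ with $f(1)=v$. Likewise there is a $K'$-fixed $f'\in\Sigma$
supported on $P_2K'$ with $f'(1)=v'$.

Suppose that $g\in\GL_n(\OO)$ and $F(g)\neq0$. Then, modulo $\p^d$, the matrix $g$ is block upper
triangular of type $(p+m,q)$ and also of type $(p,m+q)$. So it is of type $(p,m,q)$ modulo $\p^d$,
which means that $g\in P'(\OO)K'$. On this open set $F$ is constant. Thus
\[ \mathcal P(f,f')={\rm vol}\big(P'(\OO)K'\big)\cdot\Lambda(v,v')\neq0, \]
and Proposition \ref{P:forms} is proved. \qed

\begin{example}
Write $1_r$ and $\St_r$ for the trivial and Steinberg representations of $G_r$. The pair
\[ \pi_M=1_3\times1_1\times1_1,\qquad \pi_N=1_2\times\St_2 \]
is left undecided in \cite[Remark 5.6]{GGP}, and was settled in \cite{Ch1}. It is the case
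$\xi=\pi_M$, $\eta=\St_2$ of the proposition. The invariant form is (\ref{E:period}) with
$(p,m,q)=(2,2,0)$, built from a Rankin--Selberg integral for $\GL_3\times\GL_2$.
\end{example}

\section{Derivatives}\label{S:der}

It remains to prove Proposition \ref{P:der}. Fix a non-empty segment $\Delta=[x,y]_\rho$. For each
truncation $T$ of $\nu\Delta$, put
\[ S_T=L(T+\Delta),\qquad\text{and let}\quad S=S_{\nu\Delta}. \]
Thus $S_T$ is a quotient of $\St(T)\times\St(\Delta)$, and $S_\emptyset=\St(\Delta)$. The two
properties of these representations that we need are proved afterwards, in Lemma \ref{L:two}.

\begin{proof}[Proof of Proposition \ref{P:der}]
Let $Q$ be a quotient of $L(\m)^{(j)}$, and put $h=\min\{\m(\Delta),\m(\nu\Delta)\}$. Write
\[ \m=\fa+h\cdot\nu\Delta+h\cdot\Delta+\fb, \]
where the segments of $\fa$ have end $>y$ and those of $\fb$ have end $\leq y$. If $\fa$ and $\fb$
are each listed by decreasing ends, the order displayed is standard. It remains standard after any
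truncation, since truncation does not move the ends.

By Lemma \ref{L:two}(ii), the representation
\[ I=\lambda(\fa)\times\underbrace{S\times\cdots\times S}_{h}\times\lambda(\fb) \]
is a nonzero quotient of $\lambda(\m)$. It therefore maps onto $L(\m)$, and $Q$ is a quotient of
$I^{(j)}$. By the Leibniz rule and Lemma \ref{L:two}(i), $I^{(j)}$ has a filtration whose successive
quotients have the form
\[ \lambda(\fa')\times S_{T_1}\times\cdots\times S_{T_h}\times\lambda(\fb'), \]
where $\fa'$, $\fb'$ and the $T_i$ are truncations of $\fa$, $\fb$ and $\nu\Delta$. By Lemma
\ref{L:two}(ii) again, each of these is a quotient of $\lambda(\n)$, where
\[ \n=\fa'+T_1+\cdots+T_h+h\cdot\Delta+\fb' . \]
Every such $\n$ is a truncation of $\m$ with $\n(\Delta)\geq h$.

The image of this filtration in $Q$ is again a filtration by quotients of such modules
$\lambda(\n)$. Consider a step in which $L(\q)$ occurs. Then $L(\q)$ is a constituent of the
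corresponding $\lambda(\n)$. The step is a nonzero quotient of $\lambda(\n)$, so $L(\n)$ is a
constituent of $Q$. If $\q\neq\n$, then (A) gives $\|\q\|>\|\n\|$, contrary to the choice of $\q$.
Hence $\q=\n$. So $\q$ is a truncation of $\m$, and $\q(\Delta)\geq h$. Since $\Delta$ was arbitrary,
the proposition follows.
\end{proof}

Part (i) of the lemma is the two-segment case of a formula of Lapid and M\'inguez
\cite[Theorem 14]{LM}. We include its short proof.

\begin{lemma}\label{L:two}
(i) The nonzero derivatives of $S$ are the representations $S_T$.
\vskip 5pt

\noindent (ii) For any truncations $T_1,\dots,T_h$ of $\nu\Delta$, the product
$S_{T_1}\times\cdots\times S_{T_h}$ is a quotient of
\[ \St(T_1)\times\cdots\times\St(T_h)\times
   \underbrace{\St(\Delta)\times\cdots\times\St(\Delta)}_{h}. \]
\end{lemma}

\begin{proof}
(i) We work in the Grothendieck ring of all the $G_n$. By (B), the map
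$\DD(\pi)=\sum_j\pi^{(j)}$ is a ring homomorphism. Let $r=|\Delta|$, and put
\[ t_i=\St([x+i,y+1]_\rho)\ \ (0\leq i\leq r+1),\qquad
   e_i=\St([x+i,y]_\rho)\ \ (0\leq i\leq r), \]
and $e_{r+1}=0$. The truncations of $\nu\Delta$ are the segments $T=[x+i,y+1]_\rho$ with
$1\leq i\leq r+1$, and
\begin{equation}\label{E:det}
S_T=t_ie_0-t_0e_i .
\end{equation}
Indeed, this is (\ref{E:two}) if $i\leq r$, and it is clear if $i=r+1$. With $t=\sum_{i\geq1}t_i$ and
$e=\sum_{i\geq1}e_i$, we find
\[ \DD(S)=\DD(t_1e_0-t_0e_1)=t(e_0+e)-(t_0+t)e=te_0-t_0e=\sum_TS_T . \]
The $S_T$ are irreducible representations of groups of distinct ranks, so (i) follows.
\vskip 5pt

\noindent (ii) We claim that $\St(\Delta)\times S_T$ is irreducible. If $T$ is empty, this follows
from (A), so assume that it is not. By (B), the dimension of the space of Whittaker functionals is
additive and multiplicative on the Grothendieck ring, and equals $1$ on each generalized Steinberg
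representation. By (\ref{E:det}) it vanishes on $S_T$. Hence $\St(\Delta)\times S_T$ has no generic
constituent.

The constituents of $\St(\Delta)\times S_T$, counted with multiplicity, are among those of
$\lambda(T+2\Delta)$. By (A), these are $L(T+2\Delta)$, which occurs once, and possibly $L(\n)$ for
\[ \n=(T\cup\Delta)+\Delta+(T\cap\Delta). \]
The segments of $\n$ are nested, so no further replacement is possible, and $L(\n)=\lambda(\n)$ is
generic. Thus $L(\n)$ does not occur in $\St(\Delta)\times S_T$, which proves the claim.

The Grothendieck ring is commutative, so the claim gives
$\St(\Delta)\times S_T\cong S_T\times\St(\Delta)$. Consequently
$S_{T_1}\times\cdots\times S_{T_h}$ is a quotient of
\[ \St(T_1)\times\St(\Delta)\times S_{T_2}\times\cdots\times S_{T_h}\ \cong\
   \St(T_1)\times S_{T_2}\times\cdots\times S_{T_h}\times\St(\Delta). \]
Repeating this with $S_{T_2},\dots,S_{T_h}$ in turn gives (ii).
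\end{proof}

This completes the proof of Proposition \ref{P:der}, and with it the proof of Theorem \ref{T:main}.

\end{document}
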